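\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Radiality and analyticity for the boson star equation]{A short proof of radiality and analyticity \\ for the $L^2$-critical boson star equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Lenzmann showed that every nontrivial solution $u \geq 0$ in $H^{1/2}(\R^3)$ of
$$
\sqrt{-\Delta}\, u + u = \big( |x|^{-1} * u^2 \big) u
$$
is analytic in a complex strip and, after a translation, positive, radial and strictly decreasing. We give a short proof of this theorem. Analyticity follows from one cubic inequality for a weighted $L^{3/2}$-norm of $\hat u$. Symmetry is then deduced from analyticity by the intermediate value theorem. No decay estimate, strong maximum principle or Hopf lemma is needed.
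\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the massless boson star equation
\begin{equation}\label{eq:main}
\left\{ \begin{array}{l}
\sqrt{-\Delta}\, u + u = \big( |x|^{-1} * u^2 \big) u \quad \text{in } \R^3, \\[1ex]
u \in H^{1/2}(\R^3), \quad u \geq 0, \quad u \not\equiv 0 .
\end{array} \right.
\end{equation}
It arises in the theory of gravitational collapse of Lieb and Yau \cite{LiYa}, where the squared $L^2$-norm of a minimizing solution is the largest mass that a stable boson star can have. Its solutions also give solitary waves $e^{it}u(x)$ for the mean-field dynamics of such stars \cite{ElSc}. Uniqueness of the minimizing solution has recently been established in \cite{ChGuWeYu}.

For arbitrary solutions of \eqref{eq:main}, minimizing or not, the basic structural result is due to Frank and Lenzmann \cite[Theorem 1.1]{FrLe}. Our purpose is to give a simpler proof of it.

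\begin{theorem}[Radiality and Analyticity]\label{main}
If $u$ solves \eqref{eq:main}, then there is a point $a \in \R^3$ such that $Q := u(\cdot + a)$ has the following properties.
\begin{enumerate}
\item[(i)] $Q$ is a positive and strictly decreasing function of $|x|$.
\item[(ii)] For some $\sigma > 0$, the function $Q$ extends analytically to the strip $\{ z \in \C^3 : |\im z_j| < \sigma, \ j = 1,2,3 \}$.
\end{enumerate}
\end{theorem}

In \cite{FrLe} the two parts have separate proofs. Part (i) is obtained by moving planes \cite{GiNiNi}, using two-sided decay bounds, asymptotics of $u$ and its derivative, and a nonlocal Hopf lemma. Part (ii) is obtained by an induction over all moments of $\hat u$, organized by Abel's identity, and it too uses the decay bounds.

We prove (ii) first, directly from $u \in H^{1/2}$, and let it do most of the work in (i). To a half-space we attach the size of the set where $u$ exceeds its mirror image. This number is either zero or at least some fixed $\delta > 0$. By analyticity it varies continuously as the half-space slides, provided that no plane of symmetry is met. It is small far away, so it is zero. Positivity of $u$ is never used, and comes out at the end.

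\begin{remark}
The closest earlier approach to (i) is the integral form of moving planes, due to Chen, Li and Ou \cite{ChLiOu}. Ma and Zhao \cite{MaZh} applied it to the Choquard equation and sketched an extension that covers \eqref{eq:main}. See \cite{BoSaRa,FaLiZh,XiZhZh} for recent symmetry proofs for Choquard equations, and \cite{DaQiWu} for a pointwise method for pseudo-relativistic operators. The estimate behind Proposition~\ref{gap} below is in substance that of \cite{ChLiOu,MaZh}, and we claim no novelty for it, although the two rules of Lemma~\ref{rules} reduce its proof to a few lines.

The simplification lies in what is done with this estimate. The usual scheme defines a critical plane, proves a strict inequality there by a strong maximum principle, and shows that the plane could otherwise move further. It then finds a common center for the different directions and returns to the maximum principle for strict monotonicity. Here the center is fixed in advance, and a single continuity argument replaces these steps. Unique continuation has been used in symmetry proofs before, by Lopes \cite{Lo} for minimizers and by Dolbeault and Felmer \cite{DoFe} together with local moving planes. The final passage from half-spaces to radial monotonicity is familiar from the theory of polarization \cite{BrSo}.
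\end{remark}

\begin{remark}
For (ii), we start from the convolution inequality for $|\hat u|$ used in \cite{FrLe}, which follows Li and Bona \cite{LiBo}. In place of the induction we use the weight $e^{t|\xi|}$ with growing $t$, an idea that goes back to Foias and Temam \cite{FoTe}. Bounded subadditive exponents, combined with a continuity argument, appear in the work of Erdo\u{g}an, Hundertmark and Lee \cite{ErHuLe} and of Hundertmark and Shao \cite{HuSh}. The argument is particularly short here because the nonlinearity is bounded in the single norm $\|\hat u\|_{3/2}$, while the equation gains a full derivative. No splitting into high and low frequencies is required. A different proof of real analyticity, local in space, is given in \cite{DaFoSoSt}.
\end{remark}

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} lists the classical facts that we use and rewrites the equation in two ways. Part (ii) of Theorem~\ref{main} is proved in Section~\ref{sec:anal}, and part (i) in Section~\ref{sec:symm}.

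\subsection*{Notation and Conventions}
We write $\|\cdot\|_p$ for the norm of $L^p = L^p(\R^3)$, and $\hat u(\xi) = (2\pi)^{-3/2} \int u(x) e^{-i\xi\cdot x}\,dx$. Given $u$, we put
$$
V := |x|^{-1} * u^2 .
$$
The equation in \eqref{eq:main} means that $\int (1+|\xi|)\, \overline{\hat v}\, \hat u \,d\xi = \int \overline{v}\, V u \,dx$ for every $v \in H^{1/2}(\R^3)$. Relations between measurable functions hold almost everywhere, and $C$ stands for a universal constant, not always the same one.

\section{Preliminary results}\label{sec:prelim}

\subsection{Classical facts}
We use the Sobolev embedding $H^{1/2}(\R^3) \subset L^2 \cap L^3$ \cite[Theorem 8.4]{LiLo} and two cases of the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiLo}, namely
\begin{equation}\label{eq:hls1}
\big\| |x|^{-1} * g \big\|_6 \leq C \|g\|_{6/5}
\end{equation}
and, with a universal constant $C_0$,
\begin{equation}\label{eq:hls2}
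\big\| |\xi|^{-2} (g*g) \big\|_1 \leq \iint \frac{|g(\xi)|\, |g(\eta)|}{|\xi+\eta|^2} \,d\xi\,d\eta \leq C_0 \|g\|_{3/2}^2 .
\end{equation}
We also use that the zero set of a real-analytic function on $\R^3$ has measure zero, unless the function vanishes identically \cite{Mi}.

Finally, $e^{-t\sqrt{-\Delta}}$ is convolution with $P_t(x) = \pi^{-2}\, t\, (t^2+|x|^2)^{-2}$; see \cite[Section 7.11]{LiLo}. Hence $(\sqrt{-\Delta}+1)^{-1}$ is convolution with
$$
K := \int_0^\infty e^{-t} P_t \,dt .
$$
This kernel is positive, radial and decreasing. By scaling, $\|P_t\|_1 = 1$ and $\|P_t\|_{6/5} = C t^{-1/2}$, so that $K \in L^1 \cap L^{6/5}$.

\subsection{Two forms of the equation}

\begin{lemma}\label{forms}
Let $u \in H^{1/2}(\R^3)$ be a real-valued solution of $\sqrt{-\Delta}\,u + u = Vu$. Then $V \in L^6$, $\hat u \in L^{3/2}$, and
\begin{align}
u &= K * (Vu), \label{eq:integral} \\
(1+|\xi|)\, \hat u &= \frac{1}{2\pi^2}\, T(\hat u), \qquad \text{where } \ T(g) := \big( |\xi|^{-2} (g*g) \big) * g . \label{eq:fourier}
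\end{align}
\end{lemma}

\begin{proof}
Since $u \in L^2 \cap L^3$, we have $u^2 \in L^1 \cap L^{6/5}$. Thus $V \in L^6$ by \eqref{eq:hls1}, and $Vu \in L^2$ by H\"older's inequality. The equation now says that $(1+|\xi|)\hat u = \widehat{Vu} \in L^2$. This gives \eqref{eq:integral}. It also gives $\hat u \in L^{3/2}$, because $(1+|\xi|)^{-1} \in L^6$.

The Fourier transform of the Newton potential of $u^2 \in L^1$ is
$$
\hat V = 4\pi |\xi|^{-2}\, \widehat{u^2} = 4\pi (2\pi)^{-3/2} |\xi|^{-2} (\hat u * \hat u),
$$
and it lies in $L^1$ by \eqref{eq:hls2}. Therefore $\widehat{Vu} = (2\pi)^{-3/2}\, \hat V * \hat u$, which is \eqref{eq:fourier}.
\end{proof}

\section{Real analyticity}\label{sec:anal}

The sign of $u$ plays no role in this section.

\begin{theorem}[Analyticity]\label{anal}
Let $u \not\equiv 0$ be as in Lemma~\ref{forms}. Then $u$ agrees almost everywhere with a function that is analytic on $\{ z \in \C^3 : |\im z_j| < \sigma, \ j=1,2,3\}$ for some $\sigma > 0$ and that tends to zero at infinity in $\R^3$.
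\end{theorem}

We deduce this from the following exponential bound.

\begin{proposition}\label{expdecay}
Let $0 \leq f \in L^{3/2}$, $f \not\equiv 0$, and suppose that $|\xi| f \leq T(f)$. Then
$$
\big\| e^{t|\xi|} f \big\|_{3/2} \leq 2 \|f\|_{3/2} \qquad \text{for } \ 0 \leq t < \tau := \big( 8 C_0 \|f\|_{3/2}^2 \big)^{-1} .
$$
\end{proposition}

\begin{proof}
Fix $R > 0$. For $t \geq 0$, put
$$
\varphi(\xi) := \min\{ |\xi|, R \}, \qquad f_t := e^{t\varphi} f, \qquad N(t) := \|f_t\|_{3/2} .
$$
As $\varphi$ is bounded, $N$ is finite and continuous. As $\varphi(\xi+\eta) \leq \varphi(\xi) + \varphi(\eta)$, we have $e^{t\varphi}(g*h) \leq (e^{t\varphi} g) * (e^{t\varphi} h)$ for all $g, h \geq 0$. Using this twice, we find
$$
|\xi| f_t \leq e^{t\varphi}\, T(f) \leq T(f_t) .
$$
The inequality $e^s \leq 1 + s e^s$ with $s = t\varphi(\xi) \leq t|\xi|$ then gives $f_t \leq f + t\, T(f_t)$. By Young's inequality and \eqref{eq:hls2}, $\|T(f_t)\|_{3/2} \leq C_0 N(t)^3$. Hence
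\begin{equation}\label{eq:cubic}
N(t) \leq N(0) + C_0\, t\, N(t)^3 .
\end{equation}
For $t < \tau$, the value $N(t) = 2N(0)$ is incompatible with \eqref{eq:cubic}. By continuity, $N(t) < 2N(0)$ on all of $[0,\tau)$. Since $\tau$ does not depend on $R$, we may let $R \to \infty$ and conclude by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anal}]
By Lemma~\ref{forms}, Proposition~\ref{expdecay} applies to $f = |\hat u|$. For $0 \leq s < t < \tau$, H\"older's inequality yields
$$
\big\| e^{s|\xi|} \hat u \big\|_1 \leq \big\| e^{-(t-s)|\xi|} \big\|_3 \, \big\| e^{t|\xi|} \hat u \big\|_{3/2} < \infty .
$$
So the integral $(2\pi)^{-3/2} \int e^{i z\cdot\xi}\, \hat u(\xi) \,d\xi$ converges locally uniformly on $\{ |\im z| < \tau \}$ and defines an analytic function there. This region contains the strip with $\sigma = \tau/\sqrt{3}$. On $\R^3$ the integral equals $u$ almost everywhere by Fourier inversion, and it vanishes at infinity by the Riemann--Lebesgue lemma.
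\end{proof}

\section{Symmetry}\label{sec:symm}

From now on $u$ is a solution of \eqref{eq:main}, identified with its analytic representative. Together with Theorem~\ref{anal}, the next result gives Theorem~\ref{main}.

\begin{theorem}[Symmetry]\label{symm}
There is a point $a \in \R^3$ such that $u$ is a positive and strictly decreasing function of $|x-a|$.
\end{theorem}

For an open half-space $H \subset \R^3$, let $x^H$ be the mirror image of $x$ in the plane $\partial H$, and set
$$
\Omega_H := \{ x \in H : u(x) > u(x^H) \} .
$$
We measure these open sets by
$$
\mu(\Omega) := \int_\Omega \big( V^6 + u^3 \big) \,dx .
$$
This is a finite measure, since $V \in L^6$ and $u \in L^3$. Apart from Theorem~\ref{anal}, all that we need from the equation is the following gap.

\begin{proposition}\label{gap}
There is $\delta > 0$ such that, for every open half-space $H$, either $\Omega_H = \emptyset$ or $\mu(\Omega_H) \geq \delta$.
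\end{proposition}

\begin{proof}[Proof of Theorem \ref{symm} assuming Proposition \ref{gap}]
\emph{Step 1. The center.}
The set $\{ u > \frac12 \sup u \}$ is open, bounded and nonempty. After a translation, its barycenter is the origin. A reflection that preserves $u$ preserves this set and so fixes its barycenter. Thus every plane of symmetry of $u$ passes through the origin.

\emph{Step 2. If $0 \notin \overline H$, then $\Omega_H = \emptyset$.}
Fix a unit vector $e$. For $\lambda > 0$, put $H_\lambda := \{ x : x\cdot e > \lambda \}$ and $m(\lambda) := \mu(\Omega_{H_\lambda})$. We claim that $m$ is continuous on $(0,\infty)$.

Let $\lambda_0 > 0$. By Step 1, the real-analytic function $x \mapsto u(x) - u(x^{H_{\lambda_0}})$ is not identically zero. Its zero set $Z$, which contains $\partial H_{\lambda_0}$, therefore has measure zero. For fixed $x \notin Z$, neither $x\cdot e - \lambda$ nor $u(x) - u(x^{H_\lambda})$ vanishes at $\lambda = \lambda_0$, so both keep their signs for $\lambda$ near $\lambda_0$. Hence $\one_{\Omega_{H_\lambda}} \to \one_{\Omega_{H_{\lambda_0}}}$ almost everywhere as $\lambda \to \lambda_0$, and the claim follows by dominated convergence.

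Now $m(\lambda) \leq \mu(H_\lambda) \to 0$ as $\lambda \to \infty$, while $m$ takes no value in $(0,\delta)$ by Proposition~\ref{gap}. By the intermediate value theorem, $m \equiv 0$. Using Proposition~\ref{gap} once more, we get $\Omega_{H_\lambda} = \emptyset$ for all $\lambda > 0$.

\emph{Step 3. Conclusion.}
Let $|x| > |y|$, and let $H$ be the set of points that are closer to $x$ than to $y$. Then $x \in H$, $x^H = y$ and $0 \notin \overline H$, so Step 2 gives $u(x) \leq u(y)$. By continuity, the same holds if $|x| = |y|$. Thus $u$ is radial and nonincreasing. If it were not strictly decreasing, it would be constant on a spherical shell, hence on $\R^3$ by analyticity. This is impossible for a nonzero function in $L^2$. Finally, a nonnegative and strictly decreasing function on $[0,\infty)$ is positive.
\end{proof}

\subsection{Two reflection inequalities}
Fix an open half-space $H$. For a measurable function $f \geq 0$ that is finite almost everywhere, define
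$$
Df(x) := \one_H(x) \, \big( f(x) - f(x^H) \big)_+ .
$$
The operation $D$ obeys one-sided versions of the rules for a derivative.

\begin{lemma}\label{rules}
Let $f, g \geq 0$ be as above, and let $k \geq 0$ be radial and nonincreasing, with $k*f$ finite almost everywhere. Then
$$
D(fg) \leq f\, Dg + g\, Df \qquad \text{and} \qquad D(k*f) \leq k * Df .
$$
\end{lemma}

\begin{proof}
Outside $H$ the left sides vanish, so let $x \in H$. We have $f(x^H) \geq (f - Df)(x) \geq 0$, and likewise for $g$. Therefore
$$
(fg)(x^H) \geq \big( (f - Df)(g - Dg) \big)(x) \geq \big( fg - f\,Dg - g\,Df \big)(x),
$$
which proves the first inequality. For the second, we split each convolution integral along $\partial H$ and reflect the part outside $H$. This gives
$$
(k*f)(x) - (k*f)(x^H) = \int_H \big( k(x-y) - k(x^H-y) \big) \big( f(y) - f(y^H) \big) \,dy .
$$
Since $|x-y| \leq |x^H - y|$ for $y \in H$, the first factor lies between $0$ and $k(x-y)$. So the integral is at most $(k*Df)(x)$.
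\end{proof}

\subsection{Proof of Proposition \ref{gap}}
Suppose that $\Omega := \Omega_H$ is nonempty, and let $w := Du$. Then $0 \leq w \leq u$, and $w$ is positive exactly on the open set $\Omega$. In particular, $0 < \|w\|_2 < \infty$. Applying Lemma~\ref{rules} to \eqref{eq:integral} and to the definition of $V$, we obtain
$$
w \leq K * \big( V w + u\, DV \big), \qquad DV \leq 2\, |x|^{-1} * (uw) .
$$
By the inequalities of Young and H\"older and by \eqref{eq:hls1},
\begin{align*}
\|w\|_2 &\leq \|K\|_{6/5} \big( \|Vw\|_{3/2} + \|u\|_2 \|DV\|_6 \big) \\
&\leq C \big( \|Vw\|_{3/2} + \|u\|_2 \|uw\|_{6/5} \big) \\
&\leq C \big( \|V\|_{L^6(\Omega)} + \|u\|_2 \|u\|_{L^3(\Omega)} \big) \|w\|_2 .
\end{align*}
Dividing by $\|w\|_2$ gives $1 \leq C \big( \mu(\Omega)^{1/6} + \|u\|_2\, \mu(\Omega)^{1/3} \big)$. Hence $\mu(\Omega) \geq \delta$ for some $\delta > 0$ that depends only on $\|u\|_2$. This proves Proposition~\ref{gap}, and with it Theorem~\ref{main}. \qed

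\begin{thebibliography}{ChGuWeYu}

\bibitem[BoSaRa]{BoSaRa} E. de Souza B\"oer, E. Moreira dos Santos, G. de Paula Ramos, \textit{Symmetry and classification of positive standing waves of nonlinear Hartree type equations}. Preprint (2026), {\tt arXiv:2605.23127}.

\bibitem[BrSo]{BrSo} F. Brock, A. Yu. Solynin, \textit{An approach to symmetrization via polarization}. Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem[ChGuWeYu]{ChGuWeYu} P. Chen, Q. Guo, J. Wei, Y. Yu, \textit{Uniqueness and nondegeneracy of ground state for the $L^2$-critical boson star equation}. Preprint (2026), {\tt arXiv:2609.23771}.

\bibitem[ChLiOu]{ChLiOu} W. Chen, C. Li, B. Ou, \textit{Classification of solutions for an integral equation}. Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem[DaFoSoSt]{DaFoSoSt} A. Dall'Acqua, S. Fournais, T. {\O}stergaard S{\o}rensen, E. Stockmeyer, \textit{Real analyticity away from the nucleus of pseudorelativistic Hartree--Fock orbitals}. {\tt arXiv:1103.5026}.

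\bibitem[DaQiWu]{DaQiWu} W. Dai, G. Qin, D. Wu, \textit{Direct methods for pseudo-relativistic Schr\"odinger operators}. {\tt arXiv:2002.09924}.

\bibitem[DoFe]{DoFe} J. Dolbeault, P. Felmer, \textit{Monotonicity up to radially symmetric cores of positive solutions to nonlinear elliptic equations: local moving planes and unique continuation in a non-Lipschitz case}. Nonlinear Anal. \textbf{58} (2004), 299--317.

\bibitem[ElSc]{ElSc} A. Elgart, B. Schlein, \textit{Mean field dynamics of boson stars}. Comm. Pure Appl. Math. \textbf{60} (2007), 500--545.

\bibitem[ErHuLe]{ErHuLe} M. B. Erdo\u{g}an, D. Hundertmark, Y.-R. Lee, \textit{Exponential decay of dispersion managed solitons for vanishing average dispersion}. Math. Res. Lett. \textbf{18} (2011), 11--24.

\bibitem[FaLiZh]{FaLiZh} S. Fan, G.-D. Li, J. Zhang, \textit{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}. Preprint (2026), {\tt arXiv:2611.02980}.

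\bibitem[FoTe]{FoTe} C. Foias, R. Temam, \textit{Gevrey class regularity for the solutions of the Navier--Stokes equations}. J. Funct. Anal. \textbf{87} (1989), 359--369.

\bibitem[FrLe]{FrLe} R. L. Frank, E. Lenzmann, \textit{On ground states for the $L^2$-critical boson star equation}. {\tt arXiv:0910.2721}, version of October 2010.

\bibitem[GiNiNi]{GiNiNi} B. Gidas, W. M. Ni, L. Nirenberg, \textit{Symmetry and related properties via the maximum principle}. Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem[HuSh]{HuSh} D. Hundertmark, S. Shao, \textit{Analyticity of extremisers to the Airy Strichartz inequality}. {\tt arXiv:1101.0012}.

\bibitem[LiBo]{LiBo} Y. A. Li, J. L. Bona, \textit{Analyticity of solitary-wave solutions of model equations for long waves}. SIAM J. Math. Anal. \textbf{27} (1996), 725--737.

\bibitem[LiLo]{LiLo} E. H. Lieb, M. Loss, \textit{Analysis}, second edition. Graduate Studies in Mathematics \textbf{14}, American Mathematical Society, Providence, RI, 2001.

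\bibitem[LiYa]{LiYa} E. H. Lieb, H.-T. Yau, \textit{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}. Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem[Lo]{Lo} O. Lopes, \textit{Radial symmetry of minimizers for some translation and rotation invariant functionals}. J. Differential Equations \textbf{124} (1996), 378--388.

\bibitem[MaZh]{MaZh} L. Ma, L. Zhao, \textit{Classification of positive solitary solutions of the nonlinear Choquard equation}. Arch. Ration. Mech. Anal. \textbf{195} (2010), 455--467.

\bibitem[Mi]{Mi} B. S. Mityagin, \textit{The zero set of a real analytic function}. Math. Notes \textbf{107} (2020), 529--530.

\bibitem[XiZhZh]{XiZhZh} J. Xia, C. Zhang, X. Zhang, \textit{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}. Preprint (2026), {\tt arXiv:2611.05138}.

\end{thebibliography}

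\end{document}
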